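# A short proof that smooth multicentres need not be linearizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villarini's theorem states that there is a smooth vector field on $\mathbb R^8$, tangent to the spheres about the origin, with a nondegenerate multicentre that is not linearizable. We give a short, self-contained proof. We write down a compactly supported perturbation of the Hopf field, quadratic in a parameter, whose orbits close by Stokes' theorem. The same construction gives a non-linearizable multicentre in $\mathbb R^6$.

## 1. Introduction

Smooth means $C^\infty$, and *period* means minimal period. Let $H(z)=iz$ on $\mathbb C^n=\mathbb R^{2n}$. Its restriction to $S^{2n-1}$ is the Hopf field.

A zero of a vector field $X$ at the origin is a *nondegenerate multicentre* if $DX(0)$ is invertible and generates a group of rotations, and some punctured neighbourhood of $0$ is foliated by closed orbits. The field is *linearizable* if $\phi_*(fX)=DX(0)$ near $0$, for some diffeomorphism $\phi$ and some smooth function $f>0$.

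### Known results

In the plane, nondegenerate centres are linearizable. This is Poincaré's centre theorem; see [4] for the smooth case. In higher dimensions, Urabe–Sibuya and Brunella–Villarini proved linearizability for analytic fields with bounded periods (see [5, §1]).

Epstein [1] proved that on a closed 3-manifold, a flow whose orbits are all circles has bounded periods. Sullivan and Thurston [3] gave counterexamples in dimension 5, and Epstein and Vogt [2] gave one in dimension 4. Starting from Sullivan's example, Villarini [5] obtained a counterexample on $S^7$ and a non-linearizable multicentre in $\mathbb R^8$. We prove both of his results, in the following form.

**Theorem 1.**

**(a)** *There are smooth vector fields $A,B$ on $S^7$ such that, for every $\varepsilon>0$, the field*
$$X_\varepsilon=H+\varepsilon A+\varepsilon^2B$$
*has no zeros, all its orbits are closed, and their periods are unbounded.*

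**(b)** *There is a smooth vector field $X$ on $\mathbb R^8$ with a nondegenerate multicentre at $0$ that is not linearizable. The function $|z|^2$ is a first integral, the periods are unbounded on every sphere $|z|=r>0$, and $X-H$ vanishes to infinite order at $0$.*

Part (b) contains Theorem 1.3 of [5]. Part (a), with $\lambda=1-\varepsilon$, contains Theorem 1.4 of [5], where such a flow is called a free circle action with unbounded periods.

### What is new

The only earlier proof I know is that of [5]. It builds closed curves on $S^2$ by deforming and smoothing trochoids in several stages, with estimates on all derivatives of their reciprocal curvature. It then extends the resulting flow across two fibres of $S^7\to S^4$.

The proof below needs none of these steps. Its orbits close by Thurston's mechanism [3]: over a large circle in a flat torus, the holonomy of a connection cancels a constant drift along the fibres. Thurston's example is set aside in [5] as unsuited to this problem, and appears in [6] as a deformation of a circle bundle on a closed 4-manifold.

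The new observation is that Thurston's flow can be realized as a *compactly supported* perturbation of the Hopf flow, so extending it to the sphere is trivial. We prove the closing property directly and use no result from the papers cited. The quaternionic coordinates and the radial rescaling in §3 also occur in [5].

The method also reaches other dimensions.

**Theorem 2.**

**(a)** *Theorem 1 holds on $S^{2n-1}$ and $\mathbb R^{2n}$ for every $n\ge4$.*

**(b)** *There is a smooth vector field $X$ on $\mathbb R^6$ with a nondegenerate multicentre at $0$ that is not linearizable, such that $X-H$ vanishes to infinite order at $0$.*

The range $n\geq4$ is mentioned in [5], but the construction there is for $n=4$. To my knowledge, part (b) is new. No first integral is claimed in it.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves Theorem 2.

## 2. The construction

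Let $\pi:E\to M$ be a principal circle bundle, and let $H$ generate its $2\pi$-periodic action. A connection is an invariant 1-form $\alpha$ with $\alpha(H)=1$. Its curvature is the closed 2-form $F$ on $M$ with $d\alpha=\pi^*F$. The Euler number on a closed oriented surface in $M$ is, up to sign, the integral of $F/2\pi$. It is $\pm1$ for the Hopf bundle $S^3\to S^2$.

**Proposition.** *Let $\pi:E\to S^2\times\mathbb R^k$, with $k\ge2$, be a principal circle bundle with nonzero Euler number on $S^2\times\{0\}$. There are smooth compactly supported vector fields $A,B$ on $E$ such that, for every $\varepsilon>0$, the field $X_\varepsilon=H+\varepsilon A+\varepsilon^2B$ has no zeros, all its orbits are closed, and their periods are unbounded.*

**Proof.**

*Step 1: a torus with constant curvature.* Write the base as $(\mathbb R^3\setminus\{0\})\times\mathbb R^{k-1}$. Let $T\subset\mathbb R^3$ be a torus of revolution, placed so that the origin lies in the interior of the solid torus that it bounds.

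Take any connection $\alpha_0$, with curvature $F_0$. By Stokes' theorem in $(\mathbb R^3\setminus\{0\})\times\{0\}$, the integral of $F_0$ over $T$ equals its integral over a small sphere about the origin, so it is nonzero. Orient $T$ to make it positive. Identify $T$, preserving orientation, with a square torus $\mathbb C/\Lambda$ whose area is half this integral. In the coordinate $\zeta=x+iy$,
$$\int_T F_0=\int_T 2\,dx\wedge dy .$$

A collar $T\times\mathbb R$ of $T$ in $\mathbb R^3\setminus\{0\}$ gives an open subset of the base,
$$N=T\times\mathbb R\times\mathbb R^{k-1}=T\times\mathbb C\times\mathbb R^{k-2},$$
with coordinates $(\zeta,w,s)$. A closed 2-form on $N$ is exact when its integral over $T$ vanishes. Hence $F_0-2\,dx\wedge dy=d\beta$ for some 1-form $\beta$ on $N$. Over $N$, the connection $\alpha=\alpha_0-\pi^*\beta$ therefore has curvature $2\,dx\wedge dy$.

*Step 2: the field.* Fix a smooth compactly supported function $\chi:\mathbb R\to[0,1]$ that equals $1$ near $0$. Consider the vector field on $N$ given by
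$$\dot\zeta=aw,\qquad \dot w=i\,a^2|w|^2\,w,\qquad \dot s=0,\qquad\text{where } a=\varepsilon\,\chi(|w|^2+|s|^2). \tag{1}$$
It has the form $\varepsilon V_1+\varepsilon^2V_2$, where $V_1,V_2$ are smooth, independent of $\varepsilon$, and compactly supported in $N$. Let $A,B$ be their lifts to $\ker\alpha$, extended by zero to all of $E$.

Over $N$, the field $X_\varepsilon$ projects to (1) and satisfies $\alpha(X_\varepsilon)=1$. Elsewhere it equals $H$. In particular it has no zeros.

*Step 3: the orbits close.* Put $\sigma=a|w|$. A fibre over a point outside $N$, or over a point where $\sigma=0$, is an orbit of period $2\pi$.

Now consider an orbit starting over a point $(\zeta_0,w_0,s)$ with $\sigma>0$. Along (1) the quantities $|w|$ and $s$ are constant, hence so are $a$ and $\sigma$. The projected orbit is therefore $t\mapsto D(e^{i\sigma^2t})$, where $D$ is the embedded disc
$$D(\xi)=\Big(\zeta_0+\frac{aw_0}{i\sigma^2}(\xi-1),\ \xi w_0,\ s\Big),\qquad |\xi|\le1 .$$
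Since $w_0\ne0$, the projected orbit has period exactly $\tau=2\pi/\sigma^2$.

Before reduction modulo $\Lambda$, the first component of $D$ parametrizes a positively oriented disc of radius $1/\sigma$. Thus
$$\int_D 2\,dx\wedge dy=\frac{2\pi}{\sigma^2}=\tau .$$

Trivialize the bundle over $D$, with fibre angle $\theta$. There $\alpha=d\theta+\eta$, where $\eta$ is a 1-form on $D$ with $d\eta=2\,dx\wedge dy$. Let $\Delta\theta$ be the change of $\theta$ along the orbit for $0\le t\le\tau$. Integrating $\alpha(X_\varepsilon)=1$ and applying Stokes' theorem gives
$$\tau=\Delta\theta+\int_{\partial D}\eta=\Delta\theta+\tau .$$
So $\Delta\theta=0$, and the orbit is closed, with period $2\pi/\sigma^2$.

For $s=0$ and small $w_0\ne0$, this period is $2\pi/(\varepsilon|w_0|)^2$. It tends to infinity as $w_0\to0$. ∎

## 3. Proof of Theorem 1

**(a)** Identify $\mathbb C^4$ with the space $\mathbb H^2$ of pairs of quaternions, with complex scalars acting on the left. Let $E=\{(p,q)\in S^7:p\ne0\}$. The map
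$$E\to S^3\times\mathbb H,\qquad (p,q)\mapsto\big(p/|p|,\ p^{-1}q\big)$$
is a diffeomorphism, with inverse $(v,u)\mapsto(v,vu)/\sqrt{1+|u|^2}$. It carries the Hopf flow to $(v,u)\mapsto(e^{it}v,u)$.

So $E$ is the Hopf bundle $S^3\to S^2$ times $\mathbb R^4$. Apply the Proposition and extend $A,B$ by zero to $S^7$.

**(b)** Regard $A,B$ as maps $S^7\to\mathbb R^8$. Put $X(0)=0$ and, for $r=|z|>0$,
$$X(z)=iz+e^{-1/r^2}\,rA(z/r)+e^{-2/r^2}\,rB(z/r).$$
By homogeneity, the derivatives of order $m$ of $rA(z/r)$ and $rB(z/r)$ are $O(r^{1-m})$. The exponential factors and all their derivatives vanish faster than any power of $r$. Hence $X$ is smooth, and $X-H$ vanishes to infinite order at $0$. In particular $DX(0)=H$.

The field $X$ is tangent to each sphere $|z|=r$, so $|z|^2$ is a first integral. On that sphere, the dilation $z\mapsto z/r$ conjugates $X$ to $X_\varepsilon$ with $\varepsilon=e^{-1/r^2}$. By (a), each sphere is foliated by closed orbits with unbounded periods. Thus $0$ is a nondegenerate multicentre.

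Finally, suppose that $\phi_*(fX)=H$ on a neighbourhood $U$ of $0$. Choose a sphere $K\subset U$ centred at $0$. Every orbit $\gamma$ of $fX$ in $K$ is closed, and $\phi$ carries it to an orbit of $H$, so it has period $2\pi$. As an orbit of $X$, it therefore has period
$$\int_0^{2\pi}f(\gamma(t))\,dt\le2\pi\max_K f .$$
This contradicts the unboundedness of the periods on $K$. ∎

## 4. Other dimensions

**Proof of Theorem 2.** Let $n\ge3$, and let $C\subset\mathbb{CP}^2\subset\mathbb{CP}^{n-1}$ be a smooth conic. It is an embedded 2-sphere of degree 2, so the Hopf bundle has Euler number $\pm2$ on it.

The normal bundle $\nu$ of $C$ in $\mathbb{CP}^{n-1}$ has real rank $2n-4$. Its first Chern number is
$$\langle c_1(\mathbb{CP}^{n-1}),[C]\rangle-2=2n-2 .$$
This is even, so $w_2(\nu)=0$. We use the standard fact that an oriented real vector bundle of rank $k\ge3$ over $S^2$ is trivial if and only if $w_2=0$. (Such bundles are classified by $\pi_1SO(k)=\mathbb Z/2$, and $w_2$ detects the nonzero class.)

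**(a)** For $n\ge4$, the bundle $\nu$ is trivial, so $C$ has a tubular neighbourhood $S^2\times\mathbb R^{2n-4}$. Apply the Proposition to its preimage in $S^{2n-1}$ and extend $A,B$ by zero. The proof of Theorem 1(b) then applies unchanged.

**(b)** For $n=3$, consider the shell $\{1<|z|<2\}\subset\mathbb C^3$. Under the flow of $H$, it is a principal circle bundle over $\mathbb{CP}^2\times(1,2)$. The normal bundle of $C\times\{3/2\}$ is $\nu\oplus\mathbb R$, which has rank 3 and is therefore trivial. The Proposition gives fields $A,B$ with compact support in the shell. Extend them by zero to $\mathbb C^3$ and put
$$X(z)=iz+\sum_{j\ge1}2^{-j}\big(\varepsilon_jA+\varepsilon_j^2B\big)(2^jz),\qquad \varepsilon_j=e^{-j^2}.$$

For each $m$, the $j$th term has $C^m$ norm $O(2^{jm}e^{-j^2})$, so the series converges in every $C^m$ norm. Each term vanishes near $0$. Hence $X$ is smooth, and $X-H$ vanishes to infinite order at $0$.

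The shells $2^{-j}<|z|<2^{1-j}$ are disjoint and invariant. On the $j$th one, the dilation $z\mapsto2^jz$ conjugates $X$ to $H+\varepsilon_jA+\varepsilon_j^2B$. Outside them, $X=H$. So every orbit other than $\{0\}$ is a circle, and the periods are unbounded in each shell. The last paragraph of §3, with $K$ the closure of a small shell, shows that $X$ is not linearizable. ∎

**Remark.** None of these multicentres is even topologically linearizable. In the Proposition, fix a real number $\ell\notin\Lambda$ and start over $(0,w_0,0)$, with $w_0>0$ small. At time $\ell/\sigma$, the projected orbit is at
$$\Big(\frac{e^{i\sigma\ell}-1}{i\sigma},\ e^{i\sigma\ell}w_0,\ 0\Big),$$
which tends to $(\ell,0,0)$ as $w_0\to0$. Along a subsequence, pairs of points on a common orbit therefore converge to points on two different orbits, namely the fibres over $(0,0,0)$ and $(\ell,0,0)$.

This cannot happen for $H$, whose orbits are those of a compact group. For $X$, it happens in a compact invariant subset of every neighbourhood of $0$. So no homeomorphism defined near $0$ carries the orbits of $X$ onto those of $H$.
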